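\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\tr{\operatorname{tr}}
\newcommand\dist{\operatorname{dist}}
\newcommand\sgn{\operatorname{sgn}}

\title{The velocity gap for steady cracks in lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We consider Slepyan's steadily moving cracks in harmonic lattices with snapping bonds. We prove the velocity gap found numerically by Marder and Gross: such cracks cannot be arbitrarily slow. The result covers the infinite square and triangular lattices and strips of any width.
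\end{abstract}

\section*{Introduction}

This paper is concerned with the speeds at which a crack can run through a lattice of masses and linear springs, when the springs along one line snap on reaching a given elongation. Slepyan \cite{S81} observed that, if the bonds are assumed to snap at equal intervals of time, the motion is found by solving a scalar Riemann-Hilbert problem. The solution describes a crack only if it is \emph{admissible}, that is, if no bond reaches the threshold before its turn. We show that admissibility fails at every sufficiently small speed.

\begin{thm*}
Consider one of the following models:
\begin{itemize}
\item[(a)] the infinite square lattice in antiplane motion (mode III), with any ratio of horizontal to vertical stiffness;
\item[(b)] the infinite triangular lattice, in antiplane motion or in opening (mode I);
\item[(c)] a clamped strip of any finite width, with arbitrary periodic masses and harmonic interactions of finite range, whose snapping bonds form one orbit of a translation or of a glide reflection preserving the strip.
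\end{itemize}
Then there is $v_0>0$ such that no steady crack of speed $0<v<v_0$ is admissible.
\end{thm*}

This forbidden range is called the velocity gap. Marder and Gross \cite{MG} found it by evaluating the solution in strips, and a jump from rest to a finite speed was later observed in silicon \cite{HHMS}. The accepted explanation, developed by Slepyan in \cite{S00}, is that a snap makes the next bond overshoot its static elongation. To our knowledge there was no proof for any of the models (a)--(c). The evidence consists of computations for particular lattices, and of arguments which assume that the waves emitted by earlier snaps have died out. The scope of the phenomenon has also been in question, since slow admissible cracks are found numerically in strongly anisotropic structures \cite{GM1,GM2}. The rigorous results on lattice cracks that we know of, such as \cite{BHO,Q}, are about equilibria.

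A proof has two things to supply. Without damping, infinitely many earlier snaps contribute to the motion at the tip, and the resonant speeds, at which the crack travels with the group velocity of one of its own waves, accumulate at $v=0$. The estimates must be uniform through these resonances. One must also show that an overshoot occurs, and for a general strip this cannot be done by computation. The main steps are as follows.
\smallskip\\
\textbf{A Riemann-Hilbert problem.} After fixing the notation in Section \ref{sec_lattices}, we solve the steady problem in Section \ref{sec_RH}. We express the logarithm of the jump by means of Krein's spectral shift function $\xi(k,\lambda)$, which compares the intact lattice with the lattice cut along the whole line. The solution is then a convolution exponential built from the Fourier coefficients $\xi_m(\lambda)$.
\smallskip\\
\textbf{Slow cracks.} Section \ref{sec_osc} contains a decay estimate which is uniform in $m$. In Section \ref{sec_gap} we deduce that, if $\xi_1\neq0$, the elongation of the next bond at time $t$ after a snap, in units of the threshold, is
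\[
1-\int_\R\frac{\xi_1(\omega^2)}{|\omega|}\cos\omega t\,d\omega+O\big(v^\alpha\log(1/v)\big)
\]
for some $\alpha>0$. The density $\xi_1(\omega^2)/|\omega|$ has compact support, and we prove that it is analytic near $\omega=0$. For infinite lattices this rests on a trace formula for the glide reflection. By a classical theorem of L\'evy and Raikov, such a function cannot have a non-negative Fourier transform. This is the overshoot. The general statement, which also allows a small damping, is Theorem \ref{thm_gap}.
\smallskip\\
\textbf{Fast cracks.} Marder and Liu \cite{ML} and Marder and Gross \cite{MG} also found that fast cracks break bonds off the crack line. In Section \ref{sec_fast} we prove this for the square lattice near the speed of sound.

\section{Lattices and notation}\label{sec_lattices}

We rescale the displacements so that all masses are $1$.

\begin{definition}
A \emph{lattice} consists of a countable set $I$ of degrees of freedom and the following data on the real space $\ell^2(I)$:
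\begin{itemize}
\item an operator $U$ which permutes the standard basis up to signs and has no finite orbit on $I$;
\item a bounded symmetric operator $A\geq0$ commuting with $U$;
\item a finitely supported vector $e$.
\end{itemize}
We put $e_n=U^ne$ and $B=A+\sum_{n\in\Z}\bra\,\cdot\,,e_n\ket e_n$.
\end{definition}

The number $\bra x,e_n\ket$ is the elongation of the $n$-th snapping bond under the displacement $x$, scaled so that the bond has stiffness $1$. Thus $B$ is the stiffness operator of the intact lattice and $A$ is that of the cut lattice. Choose a set $I_0$ of representatives for the orbits of $U$. Fourier series turn $U$ into multiplication by $e^{ik}$, the vector $e$ into a trigonometric polynomial $\hat e(k)$, and $A,B$ into operators on $\ell^2(I_0;\C)$ with
\[
B(k)=A(k)+\hat e(k)\hat e(k)^*,\qquad k\in\R/2\pi\Z .
\]
We call a Hermitian matrix trigonometric polynomial $P$ on a torus \emph{stable} if $P(k)\geq c\dist(k,F)^2$ for some $c>0$ and some finite non-empty set $F$. This says that no speed of sound vanishes.

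\begin{definition}
A lattice is a \emph{strip} if $I_0$ is finite, each row of $A$ has finitely many non-zero entries, and $A(k)$ is stable. It is \emph{clamped} if $A$ is invertible.
\end{definition}

\begin{definition}\label{def_crystal}
A lattice is a \emph{crystal} if each row of $B$ has finitely many non-zero entries and the following conditions hold.
\begin{itemize}
\item[(i)] There are a signed permutation $S$ commuting with $B$, with $USU^{-1}=S^{-1}$, and basis vectors $b_1,\dots,b_d$, such that the vectors $S^jU^nb_y$ list the basis, up to signs, without repetition.
\item[(ii)] $I$ is the disjoint union of two halves which are exchanged by $U$ and not coupled by $A$.
\item[(iii)] The dynamical matrix $D(p_1,p_2)$, that is the symbol of $B$ with respect to the commuting translations $U^2$ and $S$, is stable.
\item[(iv)] $A(k)$ is invertible for all but finitely many $k$.
\end{itemize}
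\end{definition}

So $U$ is a glide reflection along the crack line and $S$ is a translation across it. For a crystal we take $I_0=\{S^jb_y\}$. In both cases $I$ is the product of $\Z$ or $\Z^2$ with a finite set, and the entries of $A$ and $B$ vanish beyond a fixed distance.

\begin{exm}\label{exm_square}
In the \emph{square lattice} the sites are $\Z\times(\Z+\frac12)$ and the displacement is scalar. Vertical springs have stiffness $1$ and horizontal ones have stiffness $a>0$. The snapping bonds are those which cross the horizontal axis. We let $U$ be the glide $(X,Y)\mapsto(X+1,-Y)$ combined with a change of sign of the displacement, and $S$ the translation by $(0,1)$.
\end{exm}

\begin{exm}\label{exm_triangular}
In the \emph{triangular lattice} the sites are $\big(n+\frac j2,\frac{\sqrt3}{2}(j+\frac12)\big)$, $n,j\in\Z$, and nearest neighbours are joined by unit springs. The bonds crossing the horizontal axis form one orbit of the glide $(X,Y)\mapsto(X+\frac12,-Y)$, and $S$ is the translation by $(0,\sqrt3)$. In mode III the displacement is scalar, $U$ is the glide combined with a change of sign, and $\bra e_0,e_1\ket=1$. In mode I \cite{KSS} the displacement is a plane vector, the forces are central, $U$ is the natural action of the glide, and $\bra e_0,e_1\ket=\frac12$.
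\end{exm}

These three lattices are crystals. Conditions (i) and (ii) are clear. On plane waves with wave vector $p$, the operator $B$ acts by $4a\sin^2\frac{p_1}2+4\sin^2\frac{p_2}2$ in the square lattice, and by
\[
\sum_{i=1}^34\sin^2\frac{p\cdot d_i}{2}\qquad\text{or}\qquad\sum_{i=1}^34\sin^2\frac{p\cdot d_i}{2}\;d_id_i^{\,t}
\]
in the triangular one, where the $d_i$ are the unit bond directions. These symbols are singular only on the reciprocal lattice, and are bounded below by $c|p|^2$ near $p=0$. This gives (iii), and shows that $B(k)$ is invertible for $k\notin\pi\Z$. For such $k$ the rank one perturbation $A(k)$ is invertible unless it has a kernel. A vector in the kernel is an infinitesimal rigid motion of each half which is square summable in the vertical direction, so it is zero. This gives (iv).

From now on every lattice is a strip or a crystal. Unless otherwise stated, constants depend only on the lattice.

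\section{Riemann-Hilbert problems}\label{sec_RH}

\subsection{Steady cracks}

We measure displacements from an equilibrium of the intact lattice in which each snapping bond has elongation $\sigma$. The threshold is $1$. The speed $v$ is measured in bonds per unit time, so the $n$-th bond snaps at time $nT$, where $T=1/v$.

\begin{pb}\label{pb_steady}
Given $T>0$ and $\e>0$, find $\sigma\in\R$ and $x\in C^1(\R;\ell^\infty(I))$, with $x$ and $\dot x$ bounded, such that for $t\notin T\Z$
\begin{equation}\label{eq_motion}
\Big(\frac d{dt}+\e\Big)^2x+Ax=\sum_{n\in\Z}\big(\sigma-\one_{t<nT}\,u_n(t)\big)e_n,\qquad u_n:=\sigma+\bra x,e_n\ket,
\end{equation}
and such that $x(t+T)=Ux(t)$ and $u_0(0)=1$.
\end{pb}

For a solution we have $u_n(t)=u_0(t-nT)$. We write $u^\e$ for the function $u_0$. The parameter $\e$ implements Slepyan's causality rule \cite{S81,Sbook}, which replaces $i\omega$ by $0+i\omega$ and so excludes waves arriving from infinity. We will see that Problem \ref{pb_steady} has exactly one solution and that $u^\e$ has a locally uniform limit $u^0$ as $\e\to0$. This limit is Slepyan's solution of the undamped problem.

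\begin{definition}
Let $\e\geq0$. The steady crack of speed $v$ and damping $\e$ is \emph{admissible} if $u^\e(t)<1$ for all $t<0$.
\end{definition}

\subsection{The jump function}

For $w\in\C\setminus(-\infty,0]$ put
\begin{equation}\label{eq_L}
L(k,w)=1+\hat e(k)^*(A(k)+w)^{-1}\hat e(k)=\Big(1-\hat e(k)^*(B(k)+w)^{-1}\hat e(k)\Big)^{-1}.
\end{equation}
The Fourier coefficients of $L-1$ are the numbers $\bra(A+w)^{-1}e_n,e_0\ket$. Since $A$ is real and symmetric, $L$ is even in $k$. Krein's \emph{spectral shift function} and its Fourier coefficients are
\[
\xi(k,\lambda)=\frac1\pi\lim_{\eta\downarrow0}\arg L(k,-\lambda-i\eta)\in[0,1],\qquad
\xi_m(\lambda)=\frac1\pi\int_0^\pi\xi(k,\lambda)\cos mk\,dk .
\]
We write $\xi_m\neq0$ if $\xi_m$ does not vanish almost everywhere. We use two standard formulas for rank one perturbations \cite[Chapter 11]{Simon}:
\begin{gather}
\log L(k,w)=\int_0^\infty\frac{\xi(k,\lambda)}{\lambda+w}\,d\lambda,\label{eq_logL}\\
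\tr\big(f(B(k))-f(A(k))\big)=\int_0^\infty f'(\lambda)\xi(k,\lambda)\,d\lambda\quad\text{for polynomials }f.\label{eq_trace}
\end{gather}
By \eqref{eq_L}, $\xi(k,\lambda)$ vanishes for $\lambda>\|B\|$. It also vanishes for small $\lambda$ if $A(k)$ is invertible, which is the case for all but finitely many $k$.

\begin{exm}\label{exm_xi}
Taking $f(\lambda)=\lambda$ in \eqref{eq_trace} gives $\int\xi_1\,d\lambda=\bra e_0,e_1\ket$. Hence $\xi_1\neq0$ for the triangular lattice in both modes. For the square lattice put $\mu=4a\sin^2\frac k2$. Then
\begin{equation}\label{eq_Lsquare}
\frac1{L(k,w)}=1-\frac1{2\pi}\int_{-\pi}^\pi\frac{4\sin^2\frac p2\;dp}{w+\mu+4\sin^2\frac p2}=\sqrt{\frac{w+\mu}{w+\mu+4}} .
\end{equation}
So $\xi=\frac12$ for $\mu<\lambda<\mu+4$ and $\xi=0$ outside $[\mu,\mu+4]$. It follows that $\int\lambda\xi_1\,d\lambda=-2a$, and again $\xi_1\neq0$.
\end{exm}

\begin{lem}\label{lem_semialg}
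The limit defining $\xi$ exists everywhere. For $0\leq k\leq\pi$, $\cos\pi\xi(k,\lambda)$ is a semialgebraic function of $(\cos k,\lambda)$.
\end{lem}
\begin{proof}
For a strip, $L$ is rational in $e^{ik}$ and $w$. For a crystal, let $\tilde e_0,\tilde e_1$ be the Fourier transforms of $e_0,e_1$ with respect to $U^2$ and $S$. Separating even and odd $n$ in $1-L^{-1}=\sum_ne^{-ink}\bra(B+w)^{-1}e_n,e_0\ket$, we get
\[
1-\frac1{L(k,w)}=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(\tilde e_0^*(D+w)^{-1}(\tilde e_0+e^{-ik}\tilde e_1)\Big)(2k,p)\,dp .
\]
The integrand is a rational function of $e^{ip}$, without poles on the unit circle, whose coefficients are polynomials in $e^{\pm ik}$ and $w$. The integral is a sum of residues over the poles in the unit disc. So in both cases $L$ is semialgebraic in $(\cos k,w)$, and hence so is $\cos\arg L$. A bounded semialgebraic function has a limit as one variable decreases to $0$, and this limit is semialgebraic in the other variables.
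\end{proof}

For $m\in\Z$ and $\e\geq0$ define
\begin{equation}\label{eq_gamma}
\gamma_m(t)=2\cdot\one_{t>0}\int_0^\infty\xi_m(\omega^2)\sin\omega t\,d\omega,\qquad\gamma_m^\e(t)=e^{-\e t}\gamma_m(t).
\end{equation}
These functions are continuous and uniformly bounded. Put also $W(t)=\sin(t\sqrt A)/\sqrt A$.

\begin{lem}\label{lem_speed}
The norms of $W(t)$ and $\dot W(t)$ on $\ell^\infty(I)$, and the sum $\sum_m|\gamma_m(t)|$, are bounded by a polynomial in $t\geq0$.
\end{lem}
\begin{proof}
Consider a matrix entry of $W(t)$ or $\dot W(t)$ between indices at distance $r$, or the function $\gamma_m(t)$ with $|m|=r$. It is $O(1+t)$, and its $n$-th Taylor coefficient in $t$ is at most $C^{n+1}/n!$. For large $r$ the coefficients with $n<cr$ vanish. For $W$ this holds because $A$ has finite range. For $\gamma_m$ it holds because, by \eqref{eq_trace}, $\int\lambda^j\xi(k,\lambda)\,d\lambda$ is a trigonometric polynomial of degree $O(j+1)$. So the quantity considered is $O(2^{-cr})$ once $r\geq C'(1+t)$. The remaining terms of each sum are polynomially many.
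\end{proof}

\subsection{Solution of the scalar problem}

Problem \ref{pb_steady} reduces to a scalar Riemann-Hilbert problem on the real $\omega$-axis with jump $L(\omega T,(\e+i\omega)^2)$. This reduction is Slepyan's. We carry out the Wiener-Hopf factorisation in the time variable, in the convolution algebra $\R\delta\oplus L^1(\R)$, whose exponential we denote by $\exp_*$. Let $H=\one_{t\geq0}$, and put
\begin{equation}\label{eq_Lambda}
\Lambda^\e(t)=\sum_{m\in\Z}\gamma_m^\e(t+mT),\qquad\Lambda_+=H\Lambda^\e,\qquad M(r)=H(r)\Lambda^\e(-r).
\end{equation}

\begin{prop}\label{prop_solution}
Problem \ref{pb_steady} has exactly one solution, and for $r\geq0$
\begin{equation}\label{eq_solution}
u^\e(r)=\big(\exp_*(\Lambda_+)*H\big)(r),\qquad u^\e(-r)=\big(\exp_*(-M)*H\big)(r).
\end{equation}
\end{prop}
\begin{proof}
Let $f$ and $h$ be the restrictions of $u^\e$ to $t<0$ and $t\geq0$, extended by zero. By Lemma \ref{lem_speed}, the propagator of the left hand side of \eqref{eq_motion} decays exponentially on $\ell^\infty$. So a solution satisfies
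\begin{equation}\label{eq_duhamel}
x(t)=\int_{-\infty}^te^{-\e(t-s)}W(t-s)\sum_n\big(\sigma-f(s-nT)\big)e_n\,ds .
\end{equation}
Put $\kappa_n(t)=H(t)e^{-\e t}\bra W(t)e_n,e_0\ket$ and $K(t)=\sum_n\kappa_n(t-nT)$. Pairing \eqref{eq_duhamel} with $e_0$ gives
\begin{equation}\label{eq_WH}
h=(\delta+K)*(\sigma-f).
\end{equation}

By Lemma \ref{lem_speed}, $K$ and $\Lambda^\e$ are integrable. Let $w=(\e+i\omega)^2$. The Fourier transform of $\delta+K$ is $L(\omega T,w)$. By \eqref{eq_gamma} and \eqref{eq_logL}, that of $\Lambda^\e$ is
\begin{equation}\label{eq_hatLambda}
\int_\R\Lambda^\e(t)e^{-i\omega t}dt=\sum_me^{im\omega T}\int_0^\infty\frac{\xi_m(\lambda)}{\lambda+w}\,d\lambda=\log L(\omega T,w).
\end{equation}
Hence $\delta+K=\exp_*(\Lambda_+)*\exp_*(\Lambda_-)$, where $\Lambda_-=\Lambda^\e-\Lambda_+$. Equation \eqref{eq_WH} is therefore equivalent to
\[
\exp_*(-\Lambda_+)*h+\exp_*(\Lambda_-)*f=c\,\sigma,\qquad c=\exp\int_\R\Lambda_- .
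\]
The first summand vanishes for $t<0$ and the second for $t>0$. So each equals $c\sigma$ on its own half-line. Inverting the two exponentials gives \eqref{eq_solution} multiplied by $c\sigma$, and $u^\e(0)=1$ forces $\sigma=1/c$.

Conversely, define $u^\e$ by \eqref{eq_solution}, put $\sigma=1/c$, and define $x$ by \eqref{eq_duhamel}. Then \eqref{eq_WH} holds, so $\sigma+\bra x,e_0\ket=u^\e$, and $x$ solves the problem.
\end{proof}

\section{Oscillatory integrals}\label{sec_osc}

To remove the damping we need decay of $\gamma_m(t)$ uniformly in $m$. We do not assume that the dispersion curves are non-degenerate, and rely instead on Lemma \ref{lem_semialg}. Call a function \emph{definable} if it is globally subanalytic, that is, definable in the o-minimal structure $\R_{\mathrm{an}}$. We use the following facts, for which see \cite{DM}.
\begin{itemize}
\item[(O1)] In a definable family of functions of one variable, each function is continuous and monotone on the pieces of a partition into a bounded number of intervals and points.
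\item[(O2)] A definable function of $\eta>0$ which tends to $0$ as $\eta\to0$ is $O(\eta^\beta)$ for some $\beta>0$.
\end{itemize}

\begin{lem}\label{lem_power}
Let $V(k,\eta)\geq0$ be bounded and definable for $k$ in an interval $J\subset[0,\pi]$ and $\eta>0$. If $V(k,\eta)\to0$ as $\eta\to0$ for almost every $k$, then $\int_JV(k,\eta)\,dk=O(\eta^\beta)$ for some $\beta>0$.
\end{lem}
\begin{proof}
By (O1) the set $\{k:V(k,\eta)>z\}$ has a bounded number of components, so its length $l(\eta,z)$ is definable. The function $\rho(\eta)=\inf\{z>0:l(\eta,z)\leq z\}$ is definable and tends to $0$. Since $\int_JV\,dk\leq(\pi+\sup V)\rho(\eta)$, we conclude by (O2).
\end{proof}

\begin{lem}\label{lem_decay}
There are $\alpha\in(0,1)$, finitely many frequencies $\nu_i>0$, and numbers $c_{i,m}$ with $|c_{i,m}|\leq C/m$, such that
\[
\gamma_m(t)=\frac1t\sum_ic_{i,m}\cos\nu_it+O(t^{-1-\alpha})
\]
uniformly for $m\geq1$ and $t\geq1$.
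\end{lem}
\begin{proof}
Put $\theta(k,\omega)=\xi(k,\omega^2)$ for $\omega>0$. By Lemma \ref{lem_semialg} and semialgebraic cell decomposition, $[0,\pi]$ minus a finite set is a finite union of open intervals $J$ with the following properties. On $J$ the operator $A(k)$ is invertible, and there are analytic functions $0<\omega_1(k)<\dots<\omega_N(k)$, semialgebraic in $\cos k$. On each band cut out by their graphs, $\theta$ is analytic, monotone in $\omega$, and either identically zero or nowhere zero. In particular $\theta$ vanishes on the lowest and on the highest band.

Let $j_i(k)$ be the jump of $\theta(k,\cdot)$ at $\omega_i(k)$. It is bounded and definable, hence of bounded variation. Integrating by parts in \eqref{eq_gamma}, we see that $\frac\pi2t\gamma_m(t)$ is the sum over $J$ of
\begin{equation}\label{eq_parts}
\sum_{i=1}^N\int_Jj_i(k)\cos mk\,\cos\big(\omega_i(k)t\big)\,dk+\int_J\cos mk\int_0^\infty\partial_\omega\theta\,\cos\omega t\,d\omega\,dk ,
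\end{equation}
where $\partial_\omega\theta$ is the pointwise derivative on the bands.

If $\omega_i$ is a constant $\nu$, the $i$-th term is $\cos\nu t\int_Jj_i\cos mk\,dk$, and the integral is $O(1/m)$. These terms give the main sum.

If $\omega_i$ is not constant, it is not affine either, because $k$ is not a semialgebraic function of $\cos k$ on any interval. So $\omega_i''\neq0$ almost everywhere. By Lemma \ref{lem_power} the set where $|\omega_i''|<\eta$ has length $O(\eta^\beta)$. Its complement has a bounded number of components, and on each of them the phases $\omega_i(k)t\pm mk$ have second derivative of modulus at least $t\eta$. By van der Corput's lemma \cite[Chapter VIII, \S1]{Stein}, the $i$-th term is $O\big(\eta^\beta+(t\eta)^{-1/2}\big)$, uniformly in $m$.

For the last term of \eqref{eq_parts}, let $V(k,\eta)$ be the integral of $|\partial_\omega\theta|$ over the set of $\omega$ where $|\partial_\omega\theta|>1/\eta$. It is the sum of the absolute increments of $\theta$ over a bounded number of intervals with definable endpoints, so it is definable. It is at most $N$ and tends to $0$ with $\eta$. By Lemma \ref{lem_power}, this part of $\partial_\omega\theta$ contributes $O(\eta^\beta)$. By (O1), the remaining part has total variation $O(1/\eta)$ in $\omega$, uniformly in $k$. So it contributes $O(1/(t\eta))$.

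Taking $\eta=t^{-1/2}$ completes the proof.
\end{proof}

Since $e^{-\e t}/t$ is decreasing, Lemma \ref{lem_decay} and the second mean value theorem give
\begin{align}
|\gamma_m^\e(t)|&\leq C\Big(t^{-1-\alpha}+\frac1{mt}\Big),\label{eq_bound1}\\
\Big|\int_t^{t'}\gamma_m^\e(s)\,ds\Big|&\leq C\Big(\int_t^{t'}s^{-1-\alpha}ds+\frac1{mt}\Big)\label{eq_bound2}
\end{align}
for all $\e\geq0$, $m\geq1$ and $1\leq t\leq t'$.

\begin{prop}\label{prop_limit}
Formulas \eqref{eq_Lambda} and \eqref{eq_solution} define continuous functions $\Lambda^\e(t)$ and $u^\e(t)$ of $(t,T,\e)\in\R\times(0,\infty)\times[0,\infty)$. In particular $u^\e\to u^0$ locally uniformly, for every speed. For fixed $T$ we have $|\Lambda^\e(t)|\leq C_T(1+t)$ for all $t\geq0$ and $\e\geq0$.
\end{prop}
\begin{proof}
Only terms with $m>-t/T$ occur in \eqref{eq_Lambda}, and all terms are uniformly bounded. By \eqref{eq_bound1} the $m$-th term is $O(m^{-1-\alpha})$ as $m\to+\infty$, uniformly when $t$ is bounded below and $T$ is bounded away from $0$. This proves the assertions about $\Lambda^\e$. The exponential series in \eqref{eq_solution} involve only the values of $\Lambda^\e$ on $[-r,r]$, and converge locally uniformly.
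\end{proof}

\section{The velocity gap}\label{sec_gap}

\begin{thm}\label{thm_gap}
Consider a strip, or a crystal with $\xi_1\neq0$. There are $v_0,\e_0>0$ such that the steady crack of speed $v$ and damping $\e$ is not admissible whenever $0<v<v_0$ and $0\leq\e<\e_0$. Unless $\xi_m=0$ for all $m\geq1$, there is moreover $c>0$ such that $\sup_{t<0}u^\e(t)\geq1+c$ throughout this range.
\end{thm}

By Example \ref{exm_xi}, this contains the theorem of the Introduction. If $\xi_m=0$ for all $m\geq1$, then $M=0$. In that case $u^\e\equiv1$ on the negative axis and no speed is admissible. We may therefore let $q$ be the least positive integer with $\xi_q\neq0$. For a crystal, $q=1$ by hypothesis.

\subsection{The limit of small speed}

Define
\[
\varphi^\e(t)=\int_t^\infty\gamma_q^\e(s)\,ds,\qquad t\geq0 .
\]
By \eqref{eq_bound2} this improper integral converges uniformly in $\e\geq0$. So $\varphi^\e(t)$ is continuous in $\e$, and it is $O(t^{-\alpha})$ for $t\geq1$. Recall that $u^\e(t-qT)$ is the elongation of bond $q$ at time $t$ after bond $0$ has snapped.

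\begin{prop}\label{prop_slow}
As $T\to\infty$,
\[
u^\e(t-qT)=1-\varphi^\e(t)+O(T^{-\alpha}\log T),
\]
uniformly for $0\leq t\leq qT$ and $\e\geq0$.
\end{prop}
\begin{proof}
Put $R=qT$. All functions, norms and convolutions below are taken on $[0,R]$. By the choice of $q$,
\[
M(r)=\sum_{m\geq q}\gamma_m^\e(mT-r).
\]
Write $M=M_0+M_1$ with $M_1(r)=\one_{r>R/2}\,\gamma_q^\e(R-r)$. In each term of $M_0$, the argument of $\gamma_m^\e$ is at least $mT/(q+1)$. Hence \eqref{eq_bound1} and \eqref{eq_bound2} give
\begin{align*}
\|M_0\|_1&\leq CT\sum_{m\geq1}\Big((mT)^{-1-\alpha}+\frac1{m^2T}\Big)\leq C,\\
\|M_0*H\|_\infty&\leq C\sum_{m\geq1}\Big(T(mT)^{-1-\alpha}+\frac1{m^2T}\Big)\leq CT^{-\alpha},
\end{align*}
and also $\|M_1\|_1\leq C\log T$. It follows that $\exp_*(-M_0)*H=H+E$, where
\[
E=\sum_{n\geq1}\frac{(-1)^n}{n!}M_0^{*(n-1)}*(M_0*H),\qquad\|E\|_\infty\leq CT^{-\alpha}.
\]
Since $M_1*M_1$ vanishes on $[0,R]$, we have $\exp_*(-M_1)=\delta-M_1$ there. By \eqref{eq_solution},
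\[
u^\e(-r)=\big((\delta-M_1)*(H+E)\big)(r)=1-\int_0^rM_1+O(T^{-\alpha}\log T).
\]
Take $r=R-t$. If $t\leq R/2$, the integral is $\varphi^\e(t)-\varphi^\e(R/2)$. If $t>R/2$, it is zero. In both cases it equals $\varphi^\e(t)+O(T^{-\alpha})$.
\end{proof}

It remains to find a time at which $\varphi^0$ is negative. Consider the condition
\begin{itemize}
\item[$(*)$] for almost every small $\omega>0$, $\xi_q(\omega^2)$ agrees with an odd function which is analytic at $\omega=0$.
\end{itemize}
The next proof is the argument of L\'evy and Raikov on analytic characteristic functions, see \cite[Section 7.1]{Lukacs}.

\begin{lem}\label{lem_overshoot}
If $(*)$ holds, then $\varphi^0(t_*)<0$ for some $t_*\geq0$.
\end{lem}
\begin{proof}
The even function $\psi(\omega)=\xi_q(\omega^2)/|\omega|$ has compact support and is not zero almost everywhere. By $(*)$ it is essentially bounded, and near $0$ it agrees almost everywhere with an analytic function. By \eqref{eq_gamma} and the Riemann-Lebesgue lemma,
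\[
\varphi^0(t)=\int_\R\psi(\omega)\cos\omega t\,d\omega .
\]
Use this formula for all real $t$, and suppose that $\varphi^0\geq0$. By Parseval's formula, $\int\varphi^0(t)e^{-\eta t^2}dt\leq2\pi\|\psi\|_\infty$ for all $\eta>0$. So $\varphi^0$ is integrable, and after a change on a null set
\[
\psi(\omega)=\frac1{2\pi}\int_\R\varphi^0(t)\cos\omega t\,dt .
\]
This continuous function is analytic near $0$. Applying Fatou's lemma to its central difference quotients, we get for some $\rho>0$ and all $n$
\[
\int_\R t^{2n}\varphi^0(t)\,dt\leq2\pi|\psi^{(2n)}(0)|\leq C\,(2n)!\,(2\rho)^{-2n}.
\]
Hence $\int\varphi^0(t)\cosh\rho t\,dt<\infty$, and $\psi$ is analytic on all of $\R$. As it has compact support, it vanishes. This is a contradiction.
\end{proof}

\subsection{Strips}

For a stable matrix $P(k)$ on the circle, let $n_P(k,\lambda)$ be the number of eigenvalues of $P(k)$ greater than $\lambda$, and put
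\[
N_{P,m}(\lambda)=\frac1{2\pi}\int_{-\pi}^\pi n_P(k,\lambda)\cos mk\,dk .
\]
For a polynomial $f$ with $f(0)=0$ we have
\begin{equation}\label{eq_count}
\tr f(P(k))=\int_0^\infty f'(\lambda)\,n_P(k,\lambda)\,d\lambda .
\end{equation}

\begin{lem}\label{lem_odd}
Let $m\geq1$. For small $\omega>0$, $N_{P,m}(\omega^2)$ agrees with an odd function which is analytic at $0$.
\end{lem}
\begin{proof}
The matrix $P$ is singular at finitely many points. Near such a point $k_0$ the eigenvalues can be chosen analytic in $k$, by Rellich's theorem. By stability, an eigenvalue which vanishes at $k_0$ has a zero of order exactly two. It is thus the square of an analytic function with positive derivative at $k_0$. Let $k_j(\omega)$ be the local inverse of this function, with $j$ indexing all such branches at all singular points. For small $\omega$, the $j$-th branch is at most $\omega^2$ precisely on $[k_j(-\omega),k_j(\omega)]$, and there are no other eigenvalues in $[0,\omega^2]$. Since $\cos mk$ has mean zero,
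\[
N_{P,m}(\omega^2)=-\frac1{2\pi m}\sum_j\big(\sin mk_j(\omega)-\sin mk_j(-\omega)\big).\qedhere
\]
\end{proof}

For a strip, $A(k)$ and $B(k)\geq A(k)$ are stable. A bounded function with compact support is determined almost everywhere by its moments. So \eqref{eq_trace} and \eqref{eq_count} give $\xi_q=N_{B,q}-N_{A,q}$, and $(*)$ holds.

\subsection{Crystals}

For a crystal, $\xi$ depends on the reflection of waves at the crack faces and on the surface waves. The next result shows that none of this enters $\xi_1$. It is an instance of the familiar fact that a trace twisted by a reflection sees only the modes fixed by the reflection.

\begin{prop}\label{prop_glide}
For a crystal there are stable $d\times d$ matrices $P_+(k)$ and $P_-(k)$ such that
\[
\xi_1=\tfrac12\big(N_{P_+,1}+N_{P_-,1}\big)\quad\text{almost everywhere.}
\]
\end{prop}
\begin{proof}
Let $G$ be the group generated by $U$ and $S$. It commutes with $B$, and it has the characters $\chi(S^jU^n)=(\pm1)^je^{ink}$. The operator $B$ preserves the span of the bounded vectors $z_y=\sum_{g\in G}\chi(g)\,gb_y$, $1\leq y\leq d$. Its matrix on this span is the Hermitian trigonometric polynomial
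\[
P_\pm(k)_{yy'}=\sum_{g\in G}\chi(g)\bra Bgb_{y'},b_y\ket .
\]
The $z_y$ are Bloch waves for $U^2$ and $S$, with multipliers $e^{-2ik}$ and $\pm1$. So the eigenvalues of $P_\pm(k)$ are among those of $D$ at the corresponding point, and $P_\pm$ is stable by Definition \ref{def_crystal}(iii).

Let $f$ be a real polynomial with $f(0)=0$. The matrix of $f(B)$ on the same span is $f(P_\pm(k))$, so
\[
\tr f(P_\pm(k))=\sum_{y}\sum_{j,n}(\pm1)^je^{ink}\bra f(B)S^jU^nb_y,b_y\ket .
\]
The sum is finite. It is real, hence even in $k$. Averaging over the sign and taking the first Fourier coefficient, we obtain from \eqref{eq_count}
\begin{equation}\label{eq_glide}
\frac12\int_0^\infty f'\cdot\big(N_{P_+,1}+N_{P_-,1}\big)\,d\lambda=\sum_{y,j}\bra f(B)S^{2j}Ub_y,b_y\ket .
\end{equation}
On the other hand, multiplying \eqref{eq_trace} by $e^{ik}$ and averaging over $k$ gives
\[
\int_0^\infty f'\xi_1\,d\lambda=\sum_{y,j}\big\bra U\big(f(B)-f(A)\big)S^jb_y,\,S^jb_y\big\ket .
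\]
The terms with $f(A)$ vanish, because $f(A)$ preserves each half of the crystal and $U$ exchanges them. Since $S^{-j}US^j=S^{-2j}U$, the terms with $f(B)$ add up to the right hand side of \eqref{eq_glide}. So the two functions in the statement have the same moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
We have seen that $(*)$ holds for strips. For crystals with $q=1$ it follows from Proposition \ref{prop_glide} and Lemma \ref{lem_odd}. Choose $t_*$ by Lemma \ref{lem_overshoot} and put $c=\frac12|\varphi^0(t_*)|$. By Proposition \ref{prop_slow} and the continuity of $\varphi^\e(t_*)$ in $\e$, we have $u^\e(t_*-qT)\geq1+c$ for all large $T$ and small $\e\geq0$. For large $T$ the time $t_*-qT$ is negative.
\end{proof}

\subsection{Relation with the works \cite{MG}, \cite{S00} and \cite{GM1,GM2}}

Marder and Gross work in clamped strips, and select the solution by a vanishing Stokes friction. This replaces $(\frac d{dt}+\e)^2$ by $\frac{d^2}{dt^2}+2\e\frac d{dt}$, and amounts to Problem \ref{pb_steady} for the strip with stiffness $A-\e^2$. The limit as $\e\to0$ is again $u^0$. Indeed, with either convention, \eqref{eq_hatLambda} is a finite sum of terms $\pm\log(\lambda_j(\omega T)+w)$, where the $\lambda_j$ are the analytic eigenvalue branches of $A(k)$ and $B(k)$, and $w$ is $(\e+i\omega)^2$ or $2i\e\omega-\omega^2$. In both cases $|\lambda_j+w|\geq|\lambda_j(\omega T)-\omega^2|$, the sum is $O(\omega^{-2})$ at infinity, and the pointwise limit is the same. By dominated convergence, the two versions of $\Lambda^\e$ have the same limit in $L^2(\R)$. By \eqref{eq_solution}, the two solutions have the same limit as well.

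In \cite{S00} Slepyan studies the transient caused by one snap in a lattice at rest, and argues that its overshoot rules out slow cracks. The function $1-\varphi^0$ plays the role of that transient here. Proposition \ref{prop_slow} justifies neglecting the earlier snaps, and Lemma \ref{lem_overshoot} shows that the overshoot is always present.

The chain of \cite{GM1} is a strip, with $A(k)$ proportional to $\sin^2\frac k2$, and the lattice of \cite{GM2} is Example \ref{exm_square}. Theorem \ref{thm_gap} applies to both. Anisotropy may narrow the gap, but it does not close it.

\begin{rmk}
We do not determine the least admissible speed, and we say nothing about cracks whose bonds snap at unequal intervals. Nor do we treat large dissipation: with enough Kelvin viscosity, Kessler and Levine \cite{KL} find steady cracks down to zero speed.
\end{rmk}

\section{The square lattice near the speed of sound}\label{sec_fast}

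Consider Example \ref{exm_square} with $a=1$, where the speed of sound is $1$. Two consecutive snapping bonds are opposite sides of a unit square. So $u^\e(t+T)-u^\e(t)$ is the difference of the elongations of the other two sides, which are horizontal bonds on the crack faces. If this difference exceeds $2C$ in modulus, one of these bonds has elongation greater than $C$ in modulus.

\begin{thm}\label{thm_fast}
For every $C>0$ there are $t_0,\eta>0$ such that $|u^\e(t_0+T)-u^\e(t_0)|>2C$ whenever $|v-1|<\eta$ and $0\leq\e<\eta$.
\end{thm}
\begin{proof}
By the continuity in Proposition \ref{prop_limit}, it is enough to show that $u^0(t+1)-u^0(t)$ is unbounded on $t>0$ when $T=1$. By \eqref{eq_solution} and the bound on $\Lambda^\e$ in the same proposition, for $s>0$
\[
s\int_0^\infty e^{-st}u^0(t)\,dt=e^{Q(s)},\qquad Q(s)=\lim_{\e\to0}\int_0^\infty e^{-st}\Lambda^\e(t)\,dt .
\]
By \eqref{eq_hatLambda} and Fourier inversion,
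\[
Q(s)=\lim_{\e\to0}\frac1{2\pi}\int_\R\frac{\log L\big(\omega,(\e+i\omega)^2\big)}{s-i\omega}\,d\omega .
\]
We may pass to the limit under the integral. Indeed $L$ is given by \eqref{eq_Lsquare}, we have $|(\e+i\omega)^2+\lambda|\geq|\lambda-\omega^2|$ for $\lambda\geq0$, and $\log L=O(\omega^{-2})$ at infinity uniformly in $\e$.

As $s\to0$, the range $|\omega|>1$ contributes $O(1)$. For $0<|\omega|<1$, the number $4\sin^2\frac\omega2-\omega^2$ lies in $(-1,0)$ and is comparable to $-\omega^4$. So in the limit
\[
\log|L|=-2\log|\omega|+O(1),\qquad\arg L=-\frac\pi2\sgn\omega .
\]
Taking real parts,
\[
Q(s)=\frac1{2\pi}\int_{-1}^1\frac{-2s\log|\omega|+\frac\pi2|\omega|}{s^2+\omega^2}\,d\omega+O(1)=\frac32\log\frac1s+O(1).
\]
If $u^0(t+1)-u^0(t)$ were bounded, we would have $u^0(t)=O(1+t)$, and hence $e^{Q(s)}=O(1/s)$. This contradicts the last formula.
\end{proof}

Suppose that every bond of the square lattice snaps when the modulus of its elongation reaches $1$. By Theorems \ref{thm_gap} and \ref{thm_fast}, the subsonic speeds of straight steady cracks then lie in a compact subinterval of $(0,1)$.

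\end{document}
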